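\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{\Large\bfseries Tails and Integrability of Polynomials in Free Random Variables and Free L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of an arbitrary noncommutative polynomial in free selfadjoint random variables, up to constants that depend only on the degree and the number of variables. No moment, symmetry or regularity assumption is made on the laws. This yields necessary and sufficient conditions for integrability, including criteria for polynomial functionals of a free L\'evy process in terms of its L\'evy measure. For regularly varying laws we compute the tail index of every polynomial. We also prove that polynomials preserve regular variation, under a condition at integer indices that cannot be omitted, and we find the exact tail whenever the resulting index exceeds two.
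\end{abstract}

\tableofcontents

\section{Introduction}

Much is known about the tails of sums of free random variables. Bercovici and Pata \cite{BP} described the domains of attraction of the free stable laws, and Benaych-Georges \cite{BG} detected moments through the $R$-transform. For regularly varying laws on the half-line, a principle of one large jump was proved in \cite{HM}, and a comparison with the free L\'evy measure in \cite{CCH}. Recently Kitagawa \cite{Kit} obtained a comparison that needs no regularity: if $\mu$ is freely infinitely divisible with free L\'evy measure $\nu$, there are constants $B,C$ such that
\begin{equation}\label{eq:Kit}
\mu(\{|x|>Br\})\le\nu(\{|x|>r\})\le C\mu(\{|x|>r/2\})\quad\text{for all large }r.
\end{equation}
The same paper proves a free counterpart of the classical moment criterion \cite[Theorem~25.3]{Sato}.

These results describe a free L\'evy process at a single time. Its joint behavior is recorded by noncommutative polynomials in the increments, and one would like to know how large such a polynomial is. A general polynomial has no linearizing scalar transform and no positivity, and its large terms may cancel.

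The closest earlier results are of two kinds. Ko{\l}odziejek and Szpojankowski \cite{KS} used the $S$-transform to find the tails of products of regularly varying variables, and discovered a phase transition in the tail index. On the operator-algebraic side, Ricard and Xu \cite{RX} estimated operator norms in free products, and Junge, Parcet and Xu \cite{JPX} proved Rosenthal inequalities for free chaos in $L^p$ with $p\ge2$. Estimates in general symmetric spaces are available for sums \cite{SZ,JSXZ,CR}. These norm inequalities are uniform in the number of variables, whereas ours are not. For polynomials in classically independent heavy-tailed variables, see \cite{KV}.

In this paper we treat all polynomials and all laws. For an operator $Y$ affiliated with a tracial $W^*$-probability space $(\mathcal M,\tau)$, write
\[
d_Y(r)=\tau(\1_{(r,\infty)}(|Y|)),\qquad s_Y(u)=\inf\{r\ge0\colon d_Y(r)\le u\}.
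\]
Throughout, $X=(X_1,\dots,X_n)$ is a tuple of free selfadjoint affiliated operators with laws $\mu_1,\dots,\mu_n$, and $P\in\CC\langle x_1,\dots,x_n\rangle$ has degree at most $D$, where $D\ge1$.

A \emph{letter of color $i$} is a nonconstant real polynomial in $x_i$. A \emph{word} of length $|w|=m$ is a product $w=e_1\cdots e_m$ of letters in which neighbors have different colors. The empty word is $1$. Given an expansion $P=\sum_wc_ww$ over a finite alphabet, its \emph{slices} are the polynomials in one variable
\[
P_{w',i,w''}=\sum_{e\text{ of color }i}c_{w'ew''}\,e .
\]
For $0<u\le u_0:=1/(2D+2)$, define
\[
\Omega_i(u)=\{t\in\RR\colon |a(t)|\le(D+1)s_{a(X_i)}(u)\text{ for all real polynomials $a$ of degree at most }D\}.
\]
This set is compact, and its $\mu_i$-measure is at least $1-(D+1)u$ by Lemma~\ref{lem:window}. Let $\mu_i^u$ be $\mu_i$ conditioned on $\Omega_i(u)$, and let $X^u$ be a free tuple with these laws. Expand $P(X^u)$ in words whose letters are the nonconstant orthonormal polynomials of the $\mu_i^u$, and put
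\[
N_P(u)=|c_\emptyset|+\max_{w',i,w''}\|P_{w',i,w''}\|_{L^\infty(\mu_i^u)}.
\]
Only the supports and the first $2D$ moments of the measures $\mu_i^u$ enter this quantity.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $n$ and $D$, such that for $0<u\le u_0$,
\[
s_{P(X)}(Cu)\le\|P(X^u)\|\le Cs_{P(X)}(u/C),\qquad C^{-1}N_P(u)\le\|P(X^u)\|\le CN_P(u).
\]
\end{theorem}

The substance of the theorem is the second inequality. It says that the discarded values, however large, cannot cancel the contribution of the retained ones.

Call $g\colon[0,\infty)\to[0,\infty)$ \emph{doubling} if it is increasing and $g(2r)\le K_gg(r)$ for all $r$.

\begin{theorem}\label{thm:integrability}
Let $g$ be doubling.
\begin{enumerate}
\item Up to constants depending only on $n$, $D$ and $K_g$,
\[
\tau(g(|P(X)|))\asymp\sum_{j\colon 2^{-j}\le u_0}2^{-j}g(N_P(2^{-j})).
\]
\item Suppose that $g(r)\ge r^2$. Then $\tau(g(|P(X)|))<\infty$ if and only if $P(X)$ is a linear combination of words in those letters $X_i^k-\tau(X_i^k)$ for which $\tau(g(|X_i|^k))<\infty$.
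\end{enumerate}
\end{theorem}

Part (i) covers $L^p$ for every $p>0$.

We turn to exact asymptotics. A measure $\mu$ is \emph{regularly varying of index} $\alpha\in(0,\infty)$ if $\mu(\{|x|>r\})$ varies regularly with exponent $-\alpha$ and $\mu((r,\infty))/\mu(\{|x|>r\})$ converges as $r\to\infty$. Suppose that each $\mu_i$ is regularly varying of index $\alpha_i$ or compactly supported, and set $\alpha_i=\infty$ in the second case. Expand $P(X)$ in the letters
\begin{equation}\label{eq:letters}
x_i^k-\tau(X_i^k)\quad(k<\alpha_i),\qquad x_i^k\quad(k\ge\alpha_i).
\end{equation}
If $\mu_i$ has finite support, only degrees $k$ below its cardinality are used. Give such a letter $e$ the weight $\gamma_e=k/\alpha_i$. Put $\gamma_\emptyset=0$ and
\begin{equation}\label{eq:gamma}
\gamma_{e_1\cdots e_m}=\min\Bigl\{\tfrac12,\max_j\gamma_{e_j}\Bigr\}+\sum_{j=1}^m\bigl(\gamma_{e_j}-\tfrac12\bigr)_+,\qquad\gamma(P)=\max_{w\colon c_w\ne0}\gamma_w .
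\end{equation}
If $\gamma(P)=0$, then $P(X)$ is bounded.

\begin{theorem}\label{thm:RV}
In this setting, suppose that $\gamma=\gamma(P)>0$.
\begin{enumerate}
\item We have $d_{P(X)}(r)=r^{-1/\gamma+o(1)}$ as $r\to\infty$.
\item Assume that the laws of integer index, if there are any, are proportional to one another outside a compact set. Then $d_{P(X)}$ varies regularly with exponent $-1/\gamma$.
\item If no index is an integer and $d_{X_i}(r)\sim c_ir^{-\alpha_i}$ for every unbounded $X_i$, then $d_{P(X)}(r)\sim cr^{-1/\gamma}$ for some $c\in(0,\infty)$.
\end{enumerate}
\end{theorem}

The assumption in (ii) always holds for identically distributed variables. Remark~\ref{rem:counter} shows that it cannot be dropped. As an example, the commutator of two variables of index $\alpha$ has index $\alpha$ if $\alpha\ge2$, and $2\alpha/(4-\alpha)$ if $\alpha<2$. The same is true of $X_1X_2X_1$ when $X_1$ has index $\alpha$ and $X_2\ne0$ is bounded and centered. If instead $\tau(X_2)\ne0$, the index is $\alpha/2$.

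When $\gamma(P)<1/2$, all letters that occur are square integrable, so we may expand $P(X)$ in words in the orthonormal polynomials of the $\mu_i$. For selfadjoint $P$, form the Hermitian matrix polynomial
\[
A_i(t)=\bigl[P_{w',i,(w'')^*}(t)\bigr]_{w',w''},
\]
indexed by the words that do not end in color $i$. It has finitely many nonzero entries.

\begin{theorem}\label{thm:jump}
If $P$ is selfadjoint and $0<\gamma(P)<1/2$, then, as $r\to\infty$,
\[
\mu_{P(X)}((r,\infty))=\sum_{i=1}^n\int_\RR\Tr\1_{(r,\infty)}(A_i(t))\di\mu_i(t)+o(d_{P(X)}(r)).
\]
\end{theorem}

For instance, if $X_1,X_2$ have variance one and finite indices greater than two, the right tail of $\ii[X_1,X_2]$ is asymptotic to $d_{X_1}(r)+d_{X_2}(r)$. The way a single large value enters through a finite matrix parallels the rules for finite-rank perturbations in \cite{Shl,CHS}.

Our last result returns to L\'evy measures.

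\begin{theorem}\label{thm:levy}
Let $Z=(Z_1,\dots,Z_n)$ be the increments of a free L\'evy process over disjoint bounded intervals of positive length. Suppose that its free L\'evy measure $\nu$ has unbounded support, and let $g$ be doubling.
\begin{enumerate}
\item If $g(r)\ge r^2$, then $\tau(g(|P(Z)|))<\infty$ if and only if $P(Z)$ is a linear combination of words in those letters $Z_i^k-\tau(Z_i^k)$ for which $\int_{|x|>1}g(|x|^k)\di\nu(x)<\infty$.
\item Suppose that $P$ has degree exactly $D$ and that none of its monomials repeats a variable. Put $b(u)=\inf\{r\ge1\colon\nu(\{|x|>r\})\le u\}$ and $\sigma(u)^2=\int_0^1b(t\vee u)^2\di t$. Then
\[
\tau(g(|P(Z)|))<\infty\quad\Longleftrightarrow\quad\int_0^1g\bigl(b(u)\sigma(u)^{D-1}\bigr)\di u<\infty .
\]
In particular, for $0<p<2$,
\[
P(Z)\in L^p\quad\Longleftrightarrow\quad\int_1^\infty r^{Dp-1}\,\nu(\{|x|>r\})^{1+p(D-1)/2}\di r<\infty .
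\]
\item If $\nu$ is regularly varying of index $\alpha$, so are the laws of the $Z_i$. For every nonconstant $P$, the function $d_{P(Z)}$ then varies regularly with exponent $-1/\gamma(P)$.
\end{enumerate}
\end{theorem}

A product of disjoint increments of a classical L\'evy process lies in $L^p$ exactly when $\int_{|x|>1}|x|^p\di\nu<\infty$. Thus the agreement of classical and free integrability found in \cite{Kit} extends to such products for $p\ge2$. It fails for every $p<2$ as soon as there are two factors.

\subsection*{Outline}
Section~\ref{sec:prelim} collects facts on singular numbers and norms of words. Section~\ref{sec:tails} establishes the lower bound on which the rest depends, and deduces Theorems~\ref{thm:main} and~\ref{thm:integrability}. Regular variation is the subject of Section~\ref{sec:RV}, and L\'evy processes that of Section~\ref{sec:levy}.

\section{Preliminaries}\label{sec:prelim}

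Sums and products are taken in the $*$-algebra of affiliated operators \cite{BV93}. Constants $c,C>0$ may change from line to line.

\subsection{Singular numbers and truncated second moments}

The following facts can be found in \cite{FK}. The inequalities $s_Y(u)\le r$ and $d_Y(r)\le u$ are equivalent, $s_{Y^*}=s_Y$, and $0\le Y\le Z$ implies $s_Y\le s_Z$. Moreover, $\tau(h(|Y|))=\int_0^1h(s_Y(u))\di u$ for Borel $h\ge0$, and
\begin{equation}\label{eq:sum}
s_{Y+Z}(u+v)\le s_Y(u)+s_Z(v),\qquad s_{AYB}\le\|A\|\|B\|s_Y .
\end{equation}
Note that $s_Y(u)=0$ for $u\ge1$. The rank $\rk Y=d_Y(0)$ is subadditive and does not increase under multiplication. Hence changing each of $m$ factors by rank at most $u$ changes their product by rank at most $mu$. If $\rk(Y-Z)\le u$, then $d_Y\le d_Z+u$ and $s_Y(u)\le\|Z\|$.

For $0<u<1$, define $\sigma_Y(u)\ge0$ by
\[
\sigma_Y(u)^2=\tau\bigl(\min\{|Y|,s_Y(u)\}^2\bigr)=\int_0^1s_Y(t\vee u)^2\di t .
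\]
This function is decreasing, and $\sqrt u\,s_Y(u)\le\sigma_Y(u)\le s_Y(u)$. If $Y_0,\dots,Y_k$ are linearly independent, there is $c>0$ such that
\begin{equation}\label{eq:independent}
\sigma_{\sum_jc_jY_j}(u)\ge c\max_j|c_j|\quad\text{for all $(c_j)$ and all small $u$.}
\end{equation}
Otherwise a sequence of combinations with $\max_j|c_j|=1$ would tend to zero in measure, and a limit point of the coefficients would give a linear relation.

\subsection{Words and their norms}

For any real constants $z_{i,k}$, the words in the letters $x_i^k-z_{i,k}$ form a basis of $\CC\langle x_1,\dots,x_n\rangle$. The expansion of $P$ involves only words of total degree at most $D$, and its coefficients are polynomials of degree at most $D$ in the $z_{i,k}$. Changing the constants alters a word by a combination of shorter words. So the greatest length that occurs, called the \emph{length of $P$}, and the coefficients of that length do not depend on the constants. The same statements hold modulo the minimal polynomials of finitely supported variables.

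We need the following form of the inequalities of Ricard and Xu, which extend Haagerup's inequality for free groups.

\begin{theorem}[{\cite[Theorems~2.5 and~3.1]{RX}}]\label{thm:RX}
\leavevmode
\begin{enumerate}
\item Let $a_1,\dots,a_m$ be bounded centered elements of free subalgebras, with neighbors in different subalgebras. Then $\|a_1\cdots a_m\|\le(2m+1)\max_j\|a_j\|\prod_{l\ne j}\|a_l\|_2$.
\item Suppose that the $X_i$ are bounded and that each color has at most $D$ letters, which are centered and orthonormal. If $Q=\sum_{|w|\le D}c_ww$, then, up to constants depending only on $n$ and $D$,
\[
\|Q(X)\|\asymp|c_\emptyset|+\max_{w',i,w''}\|Q_{w',i,w''}(X_i)\| .
\]
\end{enumerate}
\end{theorem}

In the formulation of \cite{RX}, the projection onto length $m$ is bounded in terms of $m$. The norm of an element of length $m$ is within a factor $2m+1$ of the largest norm of the matrices $[c_{w'w''}]$ and $[Q_{w',i,w''}(X_i)]$, with $|w'|$ and $i$ fixed. These matrices have bounded size here, and $|c_w|$ is at most the norm of a slice containing it, which gives (ii).

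Truncation destroys exact centering, so we record how much centering is needed.

\begin{lemma}\label{lem:word}
Let $0<u\le1$, $K\ge1$ and $1\le H\le u^{-1/2}$. Let $a_1,\dots,a_m$ lie in free subalgebras, with neighbors in different subalgebras, and suppose that
\[
|\tau(a_j)|\le K\sqrt u,\qquad\|a_j\|_2\le K,\qquad\|a_j\|\le KH .
\]
Then $\|a_1\cdots a_m\|\le C_mK^mH$, where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
We may take $K=1$, and we use induction on $m$. With $a^\circ=a-\tau(a)$,
\[
a_1\cdots a_m=a_1^\circ\cdots a_m^\circ+\sum_{j=1}^ma_1^\circ\cdots a_{j-1}^\circ\,\tau(a_j)\,a_{j+1}\cdots a_m .
\]
Theorem~\ref{thm:RX}(i) bounds the first term. If $a_{j-1}$ and $a_{j+1}$ lie in the same subalgebra, regard $a=\tau(a_j)a_{j-1}^\circ a_{j+1}$ as one factor. It satisfies $|\tau(a)|\le\sqrt u$, $\|a\|_2\le\sqrt uH\le1$ and $\|a\|\le2\sqrt uH^2\le2H$. Thus every summand is bounded by a shorter product satisfying the hypothesis with $K=2$.
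\end{proof}

Let $p$ be a projection with $\tau(p)\le u$, and let $a\neq0$ be bounded and free from $p$. Apply the lemma with $H=u^{-1/2}$ to the factors $p/\sqrt u$, $a^\circ/(\|a\|_2+2\sqrt u\|a\|)$ and $p/\sqrt u$. This gives, with a universal constant,
\begin{equation}\label{eq:compress}
\|pap-\tau(a)p\|\le C\bigl(\sqrt u\,\|a\|_2+u\|a\|\bigr).
\end{equation}

\section{Tails of polynomials and their integrability}\label{sec:tails}

We first pass from a polynomial to an expression whose successive factors are free from each other. We then remove the outer factors one at a time.

\subsection{Decoupling and symmetrization}

The next lemma plays the role of the classical tail decoupling inequality \cite{dlPMS}. Its proof combines evaluation on triangular matrices, a standard device of noncommutative function theory \cite{KVV}, with Weyl's unitary trick.

\begin{lemma}\label{lem:decouple}
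Let $Q=\sum_{|w|\le m}c_ww$ with $m\ge1$, and fix colors $i_1,\dots,i_m$ with $i_l\ne i_{l+1}$. Let $Y_1,Y_1',\dots,Y_m,Y_m'$ be free, where $Y_l$ and $Y_l'$ have law $\mu_{i_l}$. Put
\[
\Xi=\sum c_{e_1\cdots e_m}\bigl(e_1(Y_1)-e_1(Y_1')\bigr)\cdots\bigl(e_m(Y_m)-e_m(Y_m')\bigr),
\]
where $e_l$ runs over the letters of color $i_l$. Then $s_\Xi(Ct)\le Cs_{Q(X)}(t)$ for all $t>0$, with $C$ depending only on $n$ and $m$.
\end{lemma}

\begin{proof}
Take free variables $X_i^{(l)}$ of law $\mu_i$, for $1\le i\le n$ and $0\le l\le m$. Let $\mathbf X_i=\operatorname{diag}(X_i^{(0)},\dots,X_i^{(m)})$. For $h=(h_1,\dots,h_n)\in GL_{m+1}(\CC)^n$, put
\[
F(h)=Q(h_1\mathbf X_1h_1^{-1},\dots,h_n\mathbf X_nh_n^{-1}).
\]
Suppose that the $h_i$ are unitary. If $f$ is bounded and $\int f\di\mu_i=0$, the entries of $h_if(\mathbf X_i)h_i^*$ are centered elements of $W^*(X_i^{(0)},\dots,X_i^{(m)})$. Alternating products of such matrices therefore have trace zero. So the $h_i\mathbf X_ih_i^*$ are free for the normalized trace, with laws $\mu_i$, and $s_{F(h)}=s_{Q(X)}$.

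For a letter $e$ we have $e(h_i\mathbf X_ih_i^{-1})=h_ie(\mathbf X_i)h_i^{-1}$. Hence $F$ is a linear combination of fixed operators with coefficients in the space $\mathcal F$ spanned by products of at most $2m$ entries of the $h_i$ and $h_i^{-1}$. A holomorphic function on $GL_{m+1}(\CC)^n$ that vanishes at all unitary tuples is zero. Evaluations at unitary tuples thus span the dual of the finite-dimensional space $\mathcal F$. For each $h$ we obtain a finite identity $F(h)=\sum_k\lambda_kF(h^k)$, where the unitary tuples $h^k$ and the scalars $\lambda_k$ depend only on $h$, $n$ and $m$. By \eqref{eq:sum}, $s_{F(h)}(C_ht)\le C_hs_{Q(X)}(t)$.

Now take $h_i=1+T_i$, where $T_i=\sum_{l\colon i_l=i}E_{l-1,l}$ and the $E_{k,l}$ are matrix units. No two consecutive indices occur in this sum, so $T_i\Delta T_i=0$ for every diagonal $\Delta$. It follows that
\[
h_ie(\mathbf X_i)h_i^{-1}=e(\mathbf X_i)+\sum_{l\colon i_l=i}\bigl(e(X_i^{(l)})-e(X_i^{(l-1)})\bigr)E_{l-1,l}.
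\]
These matrices are bidiagonal. Only words of length $m$ with colors $i_1,\dots,i_m$ can therefore contribute to the $(0,m)$ entry of $F(h)$. That entry is $\Xi$, with $Y_l=X_{i_l}^{(l)}$ and $Y_l'=X_{i_l}^{(l-1)}$. These $2m$ variables are distinct because $i_l\ne i_{l+1}$. Finally, $d_\Xi\le(m+1)d_{F(h)}$.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $Y,Y'$ be free selfadjoint operators with the same law $\mu$, and let $z$ be a median of $\mu$. Then $s_{Y-z}(Ct)\le Cs_{Y-Y'}(t)$ for all $t>0$, with a universal constant $C$.
\end{lemma}

\begin{proof}
We may assume that $z=0$. Write $\phi_W(r)=\tau(\min\{1,|W|^2/r^2\})$. For $R>0$ with $d_Y(R)\le1/4$, put
\[
V=R(Y-\ii R)^{-1}-R(Y'-\ii R)^{-1}=R(Y-\ii R)^{-1}(Y'-Y)(Y'-\ii R)^{-1}.
\]
The values of $R/(x-\ii R)$ lie on a circle of diameter one. Hence $s_V\le\min\{1,s_{Y-Y'}/R\}$, and freeness gives
\[
\phi_{Y-Y'}(R)\ge\|V\|_2^2=\iint\frac{R^2(x-y)^2}{(x^2+R^2)(y^2+R^2)}\di\mu(x)\di\mu(y)\ge\frac{\phi_Y(R)}{16}.
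\]
For the last step, restrict $y$ to $\{xy\le0,\ |y|\le R\}$, which has measure at least $1/4$. If $d_Y(r)>1/4$, use this estimate at $R=s_Y(1/4)>r$, where $\phi_Y(R)\ge1/4$. In either case we obtain
\begin{equation}\label{eq:phi}
d_Y(r)\le64\,\phi_{Y-Y'}(r),\qquad r>0.
\end{equation}

Let $L>2$ be a large universal constant. We claim that $d_Y(3Lr)\le L^2d_{Y-Y'}(r)$, which proves the lemma. We may assume that $d_{Y-Y'}(r)\le L^{-2}$. Then \eqref{eq:phi} gives $d_Y(Lr)\le128L^{-2}$. Put $p=\1_{(3Lr,R]}(|Y|)$ and $p'=\1_{(Lr,\infty)}(|Y'|)$. By \eqref{eq:compress}, $\|p'p\|\le1/2$ if $L$ is large. For a unit vector $\xi$ in the range of $p$,
\[
\|(1-p')(Y-Y')p\,\xi\|\ge\tfrac12\|Y\xi\|-Lr\ge Lr/2>r .
\]
Thus $\tau(p)\le d_{Y-Y'}(r)$, and we let $R\to\infty$.
\end{proof}

\subsection{A lower bound for the longest words}

The next lemma removes one free factor, with no upper bound on its size. The change of density in the proof is modeled on Lewis's lemma \cite{Lewis} and on Maronna's scatter estimator \cite{Mar}.

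\begin{lemma}\label{lem:strip}
Let $a_1,\dots,a_k$ and $R_1,\dots,R_k$ be affiliated with free subalgebras $\mathcal A$ and $\mathcal B$, respectively. Let $0<v<1$ and $\beta\ge0$, and suppose that $\sigma_{\sum_jc_ja_j}(v)\ge\beta|c_1|$ for all $c\in\CC^k$. Then, with $C$ depending only on $k$,
\[
\beta s_{R_1}(t)\le Cs_{\sum_ja_jR_j}(t),\qquad0<t\le v/C .
\]
\end{lemma}

\begin{proof}
We may assume that $\beta=1$. Replacing $\mathcal B$ by $\mathcal B\mathbin{\bar\otimes}L^\infty[0,1]$ in the free product, we may also assume that it has no minimal projections. Put $\delta=v/(2k+1)$, and let $\mathbf a$ be the row $(a_1,\dots,a_k)$. Choose a projection $q_0\in\mathcal A$ with $\tau(1-q_0)\le\delta$ such that $\mathbf b=q_0\mathbf a$ is bounded.

For $\eta>0$, consider the function
\[
G\longmapsto\tau(\log(1+\mathbf bG\mathbf b^*))-\delta\log\det G+\eta\Tr G
\]
on positive definite $k\times k$ matrices. It tends to infinity when an eigenvalue of $G$ tends to zero or infinity, so it has a minimizer $G$. The row $\mathbf f=(1+\mathbf bG\mathbf b^*)^{-1/2}\mathbf bG^{1/2}$ is a contraction, and the vanishing of the derivative at $G$ reads
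\begin{equation}\label{eq:Euler}
[\tau(f_j^*f_l)]_{j,l}=\delta I-\eta G .
\end{equation}

We first bound $G_{11}$. Let $c$ be the first column of $G$ divided by $\sqrt{G_{11}}$. Then $cc^*\le G$ and $|c_1|^2=G_{11}$. By \eqref{eq:Euler},
\[
\tau(\min\{1,|\mathbf ac|^2\})\le\delta+\tau(\min\{1,\mathbf bG\mathbf b^*\})\le\delta+2\tau(\mathbf f\mathbf f^*)\le v .
\]
This implies $s_{\mathbf ac}(v)\le1$, and then $\sigma_{\mathbf ac}(v)^2\le v$. The hypothesis gives $G_{11}\le v$, so $E_{11}\le vG^{-1}$ by the Cauchy--Schwarz inequality.

Let $p\in\mathcal B$ be a projection with $\tau(p)\le\eps\delta$. We have $\|f_j^*f_l\|\le1$ and $\|f_j^*f_l\|_2\le\sqrt\delta$. If $\eps=\eps(k)$ is small, \eqref{eq:compress} shows that $pf_j^*f_lp$ is within $\delta/(2k)$ of $\tau(f_j^*f_l)p$. Hence
\[
G^{1/2}[pb_j^*b_lp]G^{1/2}\ge[pf_j^*f_lp]\ge(\tfrac\delta2I-\eta G)\otimes p .
\]
Multiply on both sides by $G^{-1/2}$, use $E_{11}\le vG^{-1}$, and let $\eta\to0$. We get
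\begin{equation}\label{eq:Gram}
[pb_j^*b_lp]_{j,l}\ge(4k+2)^{-1}E_{11}\otimes p .
\end{equation}

Finally, let $t\le\eps\delta/(2k)$ and $0<r<s_{R_1}(t)$. Choose a projection $q\le\1_{(r,\infty)}(|R_1|)$ in $\mathcal B$ with $t<\tau(q)\le2t$. The join $p$ of the range projections of the $R_jq$ has trace at most $2kt$. So \eqref{eq:Gram} gives
\[
\Bigl|q_0\sum_ja_jR_jq\Bigr|^2\ge\frac{qR_1^*R_1q}{4k+2}\ge\frac{r^2q}{4k+2}.
\]
Therefore $s_{\sum_ja_jR_j}(t)\ge r/\sqrt{4k+2}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let each color have at most $D$ letters, and let $0<v<1$. Suppose that numbers $\beta_e\ge0$ satisfy
\begin{equation}\label{eq:hyp}
\sigma_{a(X_i)}(v)\ge\max_e\beta_e|c_e|
\end{equation}
for every $i$ and every real combination $a=c_0+\sum_ec_ee$ of $1$ and the letters of color $i$.

Let $Q=\sum_{|w|\le m}c_ww$ with $1\le m\le D$. Write a word of length $m$ as $e_1\cdots e_m=w'e_jw''$, where $e_j$ has color $i$. Let $a$ be the real or imaginary part of $Q_{w',i,w''}$, and let $z$ be a median of $a(X_i)$. Then
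\[
s_{a(X_i)-z}(t)\prod_{l\ne j}\beta_{e_l}\le C_0s_{Q(X)}(t/C_0),\qquad0<t\le v,
\]
where $C_0\ge1$ depends only on $n$ and $D$.
\end{proposition}

\begin{proof}
Form $\Xi$ as in Lemma~\ref{lem:decouple}, using the colors of the given word. For a complex polynomial $f$ in position $l$, write $\hat f=f(Y_l)-f(Y_l')$. If $f_1$ is the real or imaginary part of $f$, then $\hat f_1$ is the corresponding part of $\hat f$, so $s_{\hat f_1}(2t)\le s_{\hat f}(t)$. For a median $z_1$ of $f_1(Y_l)$, Lemma~\ref{lem:sym} yields
\begin{equation}\label{eq:hat}
s_{f_1(Y_l)-z_1}(Ct)\le Cs_{\hat f}(t).
\end{equation}
Squaring and integrating gives $\sigma_{f_1(Y_l)-z_1}(v)^2\le C^3\sigma_{\hat f}(v/C)^2$. By \eqref{eq:hyp}, we conclude that $\sigma_{\sum_ec_e\hat e}(v/C)\ge c\max_e\beta_e|c_e|$ for all complex coefficients.

Group $\Xi$ by its first factor, as $\Xi=\sum_e\hat eR_e$. The $R_e$ are jointly free from $(Y_1,Y_1')$. Lemma~\ref{lem:strip} therefore gives $\beta_{e_1}s_{R_{e_1}}(t)\le Cs_\Xi(t)$ for $t\le v/C$. Remove in this way the positions to the left of $j$, and then, by taking adjoints, those to the right. What remains is $\hat f$ with $f=Q_{w',i,w''}$. Thus
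\[
s_{\hat f}(t)\prod_{l\ne j}\beta_{e_l}\le Cs_\Xi(t),\qquad t\le v/C .
\]
Now combine this with \eqref{eq:hat} and Lemma~\ref{lem:decouple}.
\end{proof}

\subsection{Comparison between a polynomial and its truncation}

\begin{lemma}\label{lem:window}
We have $\mu_i(\RR\setminus\Omega_i(u))\le(D+1)u$, and $\Omega_i(u)\subseteq\Omega_i(v)$ for $v\le u$. Every real polynomial $a$ of degree at most $D$ satisfies
\begin{equation}\label{eq:window}
\|a\|_{L^\infty(\mu_i^u)}\le(D+1)s_{a(X_i)}(u),\qquad\|a\|_{L^2(\mu_i^u)}\le\sqrt2(D+1)\sigma_{a(X_i)}(u).
\end{equation}
\end{lemma}

\begin{proof}
The polynomials $a$ with $\mu_i(\{|a|>1\})\le u$ form a closed neighborhood $\mathcal K$ of zero. By homogeneity, $\Omega_i(u)$ is the set where $|a|\le D+1$ for all $a\in\mathcal K$.

Intersect $\mathcal K$ with a closed ball about zero, and choose in this compact set $a_0,\dots,a_D$ with determinant of largest modulus. By Cramer's rule, every member of the set is $\sum_j\lambda_ja_j$ with $|\lambda_j|\le1$. All members are therefore bounded by $D+1$ outside $\bigcup_j\{|a_j|>1\}$, a set of measure at most $(D+1)u$. Letting the ball grow proves the first claim.

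The inclusion is clear. On $\Omega_i(u)$ we have $|a|\le(D+1)\min\{|a|,s_{a(X_i)}(u)\}$, which gives \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All constants in this proof depend only on $n$ and $D$. The comparison with $N_P(u)$ is Theorem~\ref{thm:RX}(ii).

Couple $\mu_i$ and $\mu_i^u$ so that they agree with probability at least $1-(D+1)u$, and take the free product of these couplings. Then $\rk(Q(X)-Q(X^u))\le C_1u$ for every $Q$ of degree at most $D$, and so
\begin{equation}\label{eq:easy}
s_{Q(X)}(C_1u)\le\|Q(X^u)\| .
\end{equation}

For the remaining inequality we use a separate level for each length. Put $L=1+C_0C_1$ and $v_m=L^{-m}u$. Starting from $Q_D=P$, define $Q_m$ of length at most $m$ recursively, as follows. Expand $Q_m$ in the letters $x_i^k-\int t^k\di\mu_i^{v_m}(t)$, let $P_m$ be its part of length $m$, and set $Q_{m-1}=Q_m-P_m$. All these polynomials have degree at most $D$. With $r_m=s_{Q_m(X)}(v_m/C_0)$, we claim that
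\begin{equation}\label{eq:claim}
\|P_m(X^{v_m})\|+\|P_m(X^u)\|\le Cr_m,\qquad1\le m\le D .
\end{equation}

Write $v=v_m$. On the real polynomials of degree at most $D$ that are centered for $\mu_i^v$, consider the seminorms $\|a\|_\infty$ and $\|a\|_2+\sqrt v\|a\|_\infty$, both taken with respect to $\mu_i^v$. They have the same kernel. Choose a basis of the kernel and call its members null letters.

On a complement of the kernel, approximate the two norms by Euclidean norms, using John's theorem, and diagonalize these simultaneously. This gives letters $e$ and numbers $1\le H_e\le v^{-1/2}$ such that $a=\sum_ec_ee$ satisfies
\[
\|a\|_2+\sqrt v\|a\|_\infty\asymp\max_e|c_e|,\qquad\|a\|_\infty\asymp\max_e|c_e|H_e .
\]
Now add to $a$ any constant and any combination of null letters. By \eqref{eq:window}, the result still satisfies
\[
\sigma_{a(X_i)}(v)\ge c\max_e|c_e|,\qquad s_{a(X_i)}(v)\ge c\max_e|c_e|H_e,
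\]
where the maxima run over the non-null letters.

Expand $Q_m$ in this alphabet. Its part of length $m$ is still $P_m$. Apply Proposition~\ref{prop:key} with $t=v$, taking $\beta_e=0$ for null letters and $\beta_e=c$ for the others. For each word $w=e_1\cdots e_m$ without null letters, we obtain
\[
|c_w|H_w\le Cr_m,\qquad H_w=\max_jH_{e_j}.
\]
By Lemma~\ref{lem:window}, $\mu_i^u\le2\mu_i^v$. So words containing a null letter vanish at both $X^v$ and $X^u$. For the other letters,
\[
\Bigl|\int e\di\mu_i^u\Bigr|\le2\Bigl|\int_{\RR\setminus\Omega_i(u)}e\di\mu_i^v\Bigr|\le C\sqrt u\le C'\sqrt v .
\]
Lemma~\ref{lem:word} at level $v$ now gives $\|w(X^v)\|+\|w(X^u)\|\le CH_w$. This proves \eqref{eq:claim}.

Since $v_{m-1}/C_0=v_m/C_0+C_1v_m$, the estimates \eqref{eq:sum}, \eqref{eq:easy} and \eqref{eq:claim} imply $r_{m-1}\le Cr_m$. The polynomial $Q_0$ is a constant of modulus $r_0$. Therefore
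\[
\|P(X^u)\|\le r_0+\sum_{m=1}^D\|P_m(X^u)\|\le Cr_D=Cs_{P(X)}\bigl(u/(C_0L^D)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrability}]
Part (i) follows by inserting Theorem~\ref{thm:main} into $\int_0^1g(s_{P(X)}(u))\di u$.

For (ii), note that the operators with finite $g$-moment form a vector space, by \eqref{eq:sum}. Let $a_1\cdots a_m$ be a word in centered letters with finite $g$-moments, evaluated at $X$. Each $a_j$ lies in $L^2$. Its truncation $a_j\1_{\{|a_j|\le s_{a_j}(u)\}}$ differs from it by rank at most $u$. The truncation has mean of modulus at most $\sqrt u\|a_j\|_2$, and norm at most $s_{a_j}(u)\le u^{-1/2}\|a_j\|_2$. By Lemma~\ref{lem:word},
\[
s_{a_1\cdots a_m}(mu)\le C\bigl(1+\max_js_{a_j}(u)\bigr),
\]
with $C$ independent of $u$. So the word has finite $g$-moment, which proves sufficiency.

Conversely, suppose that $P(X)$ has finite $g$-moment. Expand it in the letters $x_i^k$, working modulo minimal polynomials, and suppose that its length $m$ is positive. By \eqref{eq:independent}, condition \eqref{eq:hyp} holds for some fixed $v$ with all $\beta_e>0$. Proposition~\ref{prop:key} shows that every slice through a word of length $m$ has finite $g$-moment.

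If $f$ is a polynomial of degree at least $k$, then $|t|^k\le C(1+|f(t)|)$. Hence every letter in a word of length $m$ with nonzero coefficient has finite $g$-moment. Center these letters and subtract the resulting words from $P(X)$. The difference has finite $g$-moment and smaller length, and induction completes the proof.
\end{proof}

\section{Regularly varying laws}\label{sec:RV}

We adopt the setting of Theorem~\ref{thm:RV}. From now on, constants may depend on $P$ and on the laws, $u$ is small, and limits are taken as $u\to0$. The standard facts on regular variation used below are in \cite{BGT}.

\subsection{The tail index}

Put $b_i(u)=s_{X_i}(u)$. If $X_i$ is unbounded, then $u^{-1}\mu_i(b_i(u)\,\cdot\,)$ converges weakly, outside every neighborhood of zero, to a measure $\nu_i$. It is given by $\nu_i(\{\pm x>r\})=p_i^\pm r^{-\alpha_i}$, where $p_i^++p_i^-=1$. For $K>0$, Karamata's theorem gives
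\begin{equation}\label{eq:Karamata}
\begin{aligned}
\frac1{ub_i^k}\int_{|t|\le Kb_i}t^k\di\mu_i(t)&\longrightarrow\int_{|x|\le K}x^k\di\nu_i(x)&&(k>\alpha_i),\\
\frac1{ub_i^k}\int_{|t|>Kb_i}t^k\di\mu_i(t)&\longrightarrow\int_{|x|>K}x^k\di\nu_i(x)&&(k<\alpha_i).
\end{aligned}
\end{equation}

For a letter $e$ of color $i$ and degree $k$, set
\[
B_e=b_i^k,\qquad\sigma_e=\sigma_{X_i^k},\qquad H_e=B_e/\sigma_e\in[1,u^{-1/2}].
\]
Call $e$ \emph{heavy} if $\gamma_e>1/2$, and \emph{light} otherwise. As functions of $u$, $B_e$ and $\sigma_e$ vary regularly with exponents $-\gamma_e$ and $-(\gamma_e-\frac12)_+$. Moreover, $uH_e^2$ has a limit, which is positive exactly when $e$ is heavy.

Put $N_\emptyset=1$ and, for $w=e_1\cdots e_m$,
\[
N_{w,j}=B_{e_j}\prod_{l\ne j}\sigma_{e_l},\qquad N_w=\sum_jN_{w,j}.
\]
Then $N_w$ varies regularly with exponent $-\gamma_w$, where $\gamma_w$ is given by \eqref{eq:gamma}.

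When $\alpha_i$ is an integer, we allow the letter $x_i^{\alpha_i}$ in \eqref{eq:letters} to be replaced by $x_i^{\alpha_i}-z_i$. We then write
\[
m_i(u)=\int_{|t|\le b_i(u)}t^{\alpha_i}\di\mu_i(t),\qquad\ell_i(u)=ub_i(u)^{\alpha_i}.
\]
The function $\ell_i$ is slowly varying, and $|m_i|$ is bounded by a slowly varying function.

For $K>0$, define the truncated and normalized letter
\[
e^{[K]}=\sigma_e^{-1}e(X_i)\1_{\{|X_i|\le Kb_i\}},
\]
omitting the indicator when $X_i$ is bounded. Suppose that $A\ge1$ and $|z_i-m_i(u)|\le A\ell_i(u)$ for all integer indices. Then \eqref{eq:Karamata} and the convergence to $\nu_i$ give
\begin{equation}\label{eq:trunc}
|\tau(e^{[K]})|\le C_KAuH_e\le C_KA\sqrt u,\qquad\|e^{[K]}\|_2\le C_KA,\qquad\|e^{[K]}\|\le C_KAH_e .
\end{equation}

\begin{proposition}\label{prop:order}
Let $A$ and $z_i$ be as above, and let $c_w$ be the corresponding coefficients of $P(X)$. There is a constant $C$, independent of $u$, $A$ and the $z_i$, such that
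\[
(CA^C)^{-1}s_{P(X)}(u)\le\sum_w|c_w|N_w(u)\le CA^Cs_{P(X)}(u).
\]
\end{proposition}

\begin{proof}
Fix $\lambda>0$. Truncating the letters of a word at a large enough $K$ changes it by rank at most $\lambda u$. So \eqref{eq:trunc} and Lemma~\ref{lem:word} give
\begin{equation}\label{eq:wordupper}
s_{w(X)}(\lambda u)\le C_\lambda A^DN_w(u).
\end{equation}
Together with \eqref{eq:sum}, this proves the first inequality.

For the second, we show that every real combination $a=c_0+\sum_ec_ee$ of color $i$ satisfies
\begin{equation}\label{eq:RVhyp}
s_{a(X_i)}(u)\ge c\max_e|c_e|B_e(u),\qquad\sigma_{a(X_i)}(u)\ge c\max_e|c_e|\sigma_e(u).
\end{equation}
For bounded $X_i$, this follows from \eqref{eq:independent}. Otherwise write $a(t)=\sum_{k=0}^Dc_kt^k$, and choose $D+1$ disjoint compact intervals $I_j\subset\RR\setminus\{0\}$ with $\nu_i(I_j)>1$. Each $b_iI_j$ has $\mu_i$-measure greater than $u$, so it contains a point where $|a|\le s_{a(X_i)}(u)$. Lagrange interpolation gives $|c_k|b_i^k\le Cs_{a(X_i)}(u)$ for all $k$. This is the first estimate in \eqref{eq:RVhyp}.

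It implies the second estimate for heavy letters, since then $\sigma_e\asymp\sqrt uB_e$. For $k<\alpha_i/2$, including $k=0$, use \eqref{eq:independent}. It remains to consider $k=\alpha_i/2$. We have $|a|\le Cs_{a(X_i)}(u)$ on $[-b_i,b_i]$, so the $L^2(\mu_i)$-norm of $a$ on this interval is at most $C\sigma_{a(X_i)}(u)$. All other monomials of $a$ obey the same bound, and hence so does $c_kt^k$. Since $\sigma_e^2\le\int_{|t|\le b_i}t^{2k}\di\mu_i+uB_e^2$, this completes the proof of \eqref{eq:RVhyp}.

Let $Q_m=\sum_{|w|\le m}c_ww$ and $r_m=s_{Q_m(X)}(2^{D-m}u)$. Apply Proposition~\ref{prop:key} with $t=v=C_02^{D-m}u$. By \eqref{eq:RVhyp} and the regular variation of $N_w$, we get $|c_w|N_w(u)\le Cr_m$ for $|w|=m$. Then \eqref{eq:sum} and \eqref{eq:wordupper} give $r_{m-1}\le CA^Dr_m$. Since $r_D=s_{P(X)}(u)$ and $r_0=|c_\emptyset|$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RV}(i)]
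Take $z_i=0$. Proposition~\ref{prop:order} applies with $A=u^{-o(1)}$ and gives $s_{P(X)}(u)=u^{-\gamma+o(1)}$.
\end{proof}

\begin{remark}\label{rem:counter}
Let $X_1,X_2,X_3$ be positive, and write $T=\log(1/u)$. Suppose that, for small $u$,
\[
s_{X_1}(u)=u^{-2},\qquad s_{X_2}(u)=2/u,\qquad s_{X_3}(u)=(2+\sin\sqrt T)/u .
\]
The laws are regularly varying, of indices $1/2$, $1$ and $1$. For $P=x_1(x_2-x_3)x_1$, Proposition~\ref{prop:order} with $z_i=m_i(u)$ gives
\[
u^4s_{P(X)}(u)\asymp1+|m_2(u)-m_3(u)|\asymp1+\sqrt T\,|\cos\sqrt T| .
\]
The last expression equals $1$ at $T_k=(k+\frac12)^2\pi^2$, and at $T_k+h$ it tends to $1+h/2$ as $k\to\infty$. As $h>0$ is arbitrary, the tail of $P(X)$ is not regularly varying.
\end{remark}

\subsection{Exact asymptotics}

We compute moments after dividing the trace by $u$.

\begin{lemma}\label{lem:moments}
For each color $i$, consider finitely many elements of $W^*(X_i)$ depending on $u$. Suppose that
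\[
\omega(a_1,\dots,a_s)=\lim u^{s/2-1}\tau(a_1\cdots a_s)
\]
exists whenever $s\ge1$ and $a_1,\dots,a_s$ have the same color. Let $W_1,\dots,W_q$ be nonempty products of these elements, each with neighbors of different colors, and with $L$ factors in total. Then
\[
\lim u^{q/2-1}\tau(W_1\cdots W_q)=\sum_\pi\prod_{V\in\pi}\omega(V).
\]
The sum runs over the noncrossing partitions of the $L$ factors into exactly $(L-q)/2+1$ blocks, each of a single color.
\end{lemma}

\begin{proof}
We use free cumulants and the Kreweras complement \cite[Lectures~9 and~11]{NS}. In the expression of a cumulant $\kappa_s$ through moments, a partition with $j$ blocks contributes $O(u^{j-s/2})$. Thus $u^{s/2-1}\kappa_s(a_1,\dots,a_s)\to\omega(a_1,\dots,a_s)$.

Expand $\tau(W_1\cdots W_q)$ in cumulants. Mixed cumulants vanish. After normalization, each remaining partition $\pi$ contributes
\[
u^{|\pi|-(L-q)/2-1}\Bigl(\prod_{V\in\pi}\omega(V)+o(1)\Bigr).
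\]
A singleton in the Kreweras complement of $\pi$ corresponds to two cyclically adjacent factors in the same block. This can happen only at the $q$ junctions between the $W_j$. So the complement has at most $(L+q)/2$ blocks. It has exactly $L+1-|\pi|$ blocks, and therefore the exponent above is nonnegative.
\end{proof}

Fix $K>1$, and let $z_i=z_i(u)$ be such that $(z_i-m_i)/\ell_i$ converges. For a light letter $e$, define $e^\sharp$ by
\begin{equation}\label{eq:mark}
e^{[K]}=e^{[1/K]}+\sqrt uH_e\,e^\sharp .
\end{equation}
Thus $e^\sharp=0$ if $X_i$ is bounded, and otherwise
\[
e^\sharp=(\sqrt uB_e)^{-1}e(X_i)\1_{\{b_i/K<|X_i|\le Kb_i\}} .
\]
The \emph{bulk} elements are $e^{[K]}$ and $e^{[1/K]}$ for light $e$. The \emph{rare} elements are $e^{[K]}$ for heavy $e$, together with the $e^\sharp$. All of them have mean $O(\sqrt u)$, $L^2$-norm $O(1)$ and norm $O(u^{-1/2})$.

\begin{lemma}\label{lem:omega}
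The bulk and rare elements satisfy the hypothesis of Lemma~\ref{lem:moments}. If a block $V$ contains a bulk element and is not a pair of bulk elements, then $\omega(V)=0$.
\end{lemma}

\begin{proof}
For a single rare element, the limit exists by \eqref{eq:Karamata}, the convergence to $\nu_i$, and the choice of $z_i$. Consider two or more rare elements. Deleting their centering constants changes them by $o(1)$ in $L^2$ and by $o(u^{-1/2})$ in norm, which does not affect the limit. The resulting product either has degree greater than $\alpha_i$, or is supported in $\{b_i/K<|X_i|\le Kb_i\}$. In both cases the limit exists and is a constant times an integral against $\nu_i$.

By \eqref{eq:trunc}, a bulk element has mean $o(\sqrt u)$ and norm $o(u^{-1/2})$. This gives $\omega(V)=0$ if $V$ contains it and $|V|\ne2$.

Next consider a bulk element paired with a rare one. For each $\eps>0$, the $L^2$-norm of the first on $\{|X_i|>\eps b_i\}$ tends to zero. By \eqref{eq:Karamata}, the limiting $L^2$-norm of the second on the complementary set tends to zero with $\eps$. So $\omega(V)=0$ again.

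Finally, bulk elements coming from square integrable letters converge in $L^2$. At most one light letter of each color is not square integrable, namely that of degree $\alpha_i/2$. Its two truncations have $L^2$-norms tending to one, differ by $o(1)$ in $L^2$, and tend weakly to zero. Hence the limits exist for all bulk pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RV}(ii) and (iii)]
The exponent is already determined by (i). Replacing $P$ by $P^*P$ if necessary, we may assume that $P$ is selfadjoint.

\emph{Step 1: normalization.} Suppose first that some index $\alpha=\alpha_{i_0}$ is an integer, and write $m=m_{i_0}$ and $\ell=\ell_{i_0}$. For every color of integer index, put $z_i(u)=\int_{|t|\le b_{i_0}(u)}t^\alpha\di\mu_i(t)$. By proportionality, $z_i(u)$ is a fixed affine function of $m(u)$, the ratio $(z_i-m_i)/\ell_i$ converges, and $\ell_i\asymp\ell$. The coefficients of $P(X)$ are therefore of the form $c_w(m(u))$, for fixed polynomials $c_w$.

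Factor $c_w(x)=\kappa_w\prod_\zeta(x-\zeta)$, and set
\[
\hat c_w(u)=|\kappa_w|\prod_\zeta\bigl(|m(u)-\zeta|+\ell(u)\bigr).
\]
For $\lambda>0$, convergence to $\nu_{i_0}$ gives $(m(\lambda u)-m(u))/\ell(u)\to\beta\log\lambda$, for some constant $\beta$. If $\beta\ne0$, de Haan's theory \cite[Section~3.7]{BGT} shows that $|m(u)-\zeta|/\ell(u)\to\infty$ for every fixed $\zeta$. Whether or not $\beta$ vanishes, we obtain
\[
m(\lambda u)-m(u)=o\bigl(|m(u)-\zeta|+\ell(u)\bigr).
\]
Thus each nonzero $\hat c_w$ is slowly varying. Moreover, $c_w(m(u))/\hat c_w(u)$ has modulus at most one, and changes by $o(1)$ when $u$ is replaced by $\lambda u$.

One of the points $m+j\ell$, for $0\le j\le D$, is at distance at least $\ell/2$ from all roots of $c_w$. Hence $\hat c_w\le C\max_j|c_w(m+j\ell)|$. Applying Proposition~\ref{prop:order} to these $D+1$ choices of centering, we find that
\begin{equation}\label{eq:N}
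s_{P(X)}(u)\asymp N(u):=\sum_w\hat c_w(u)N_w(u).
\end{equation}
If no index is an integer, the $c_w$ are constant and \eqref{eq:N} holds with $\hat c_w=|c_w|$.

In both cases $N$ varies regularly, and its exponent is $-\gamma$ by (i). Let $\theta(u)$ be the bounded vector with entries $\theta_{w,j}=c_wN_{w,j}/N$. Each ratio $\hat c_wN_{w,j}/N$ is slowly varying or tends to zero. Consequently,
\begin{equation}\label{eq:theta}
\theta(\lambda u)-\theta(u)\longrightarrow0\quad\text{for every }\lambda>0 .
\end{equation}

\emph{Step 2: approximation.} Fix $K>1$. In $y_u=P(X)/N(u)$, replace each letter $e$ by $\sigma_ee^{[K]}$. The rank of the change is at most $Cu\sum_iK^{-\alpha_i}$. Discard the empty word and the words involving only bounded variables. Their contribution tends to zero in norm, because $\gamma>0$.

Keep each word that contains a heavy letter $e_j$. It contributes
\[
\theta_{w,j}(\sqrt uH_{e_j})^{-1}\cdot\sqrt u\,e_1^{[K]}\cdots e_m^{[K]},
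\]
and $\sqrt uH_{e_j}$ has a positive limit.

For any other word, $H_w=\max_jH_{e_j}$ tends to infinity and is $o(u^{-1/2})$. The product $e_1^{[K]}\cdots e_m^{[K]}$ occurs with a coefficient of modulus at most $1/H_w$. Expand it by \eqref{eq:mark}, and apply Lemma~\ref{lem:word} to each term.

In the term with no factor $e^\sharp$, the factors have means $o(\sqrt u)$, $L^2$-norms bounded independently of $K$, and norms at most $2H_w/K$ for small $u$. So this term has norm at most $CH_w/K$, with $C$ independent of $K$. A term with two or more factors $e^\sharp$ has norm $O(\sqrt uH_w^2)=o(H_w)$. We keep only the terms with exactly one such factor. They contribute
\begin{equation}\label{eq:onemark}
\sum_j\theta_{w,j}\sqrt u\;e_1^{[1/K]}\cdots e_{j-1}^{[1/K]}\,e_j^\sharp\,e_{j+1}^{[1/K]}\cdots e_m^{[1/K]} .
\end{equation}

Let $y_{u,K}$ be the sum of the terms that we have kept. It is selfadjoint, and $\|y_{u,K}\|\le C_K$ by Lemma~\ref{lem:word}. There are numbers $\eps_K\to0$ such that
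\begin{equation}\label{eq:approx}
\limsup_{u\to0}u^{-1}d_{y_u-y_{u,K}}(\eps_K)\le\eps_K .
\end{equation}

\emph{Step 3: the limit.} Let $u\to0$ along a sequence on which $\theta(u)\to\theta$. By Lemmas~\ref{lem:moments} and~\ref{lem:omega}, $u^{-1}\tau(y_{u,K}^q)$ converges for every $q\ge2$, to a limit depending only on $\theta$, $K$ and $q$. The finite measures $u^{-1}t^2\di\mu_{y_{u,K}}(t)$ have a common compact support, so they converge weakly. Hence $u^{-1}\mu_{y_{u,K}}$ converges away from zero to a measure $\Lambda_{\theta,K}$.

For selfadjoint $Y$ and $W$, intersecting spectral projections gives
\[
\mu_{Y+W}((r+\eps,\infty))\le\mu_Y((r,\infty))+d_W(\eps).
\]
With \eqref{eq:approx}, this shows that the decreasing functions $F_u(r)=u^{-1}\mu_{y_u}((r,\infty))$ stay bounded for each $r>0$. It also shows that any subsequential limit given by Helly's theorem equals $\lim_K\Lambda_{\theta,K}((r,\infty))$ at its continuity points. So $F_u$ converges along the whole sequence, at continuity points, to a function $F$ depending only on $\theta$.

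By \eqref{eq:theta}, the sequence $\lambda u$ has the same limit $F$. Since $F_{\lambda u}(r)=\lambda^{-1}F_u(rN(\lambda u)/N(u))$, we get $F(r)=\lambda^{-1}F(\lambda^{-\gamma}r)$. The left tail is treated in the same way. Thus, for all $r>0$,
\begin{equation}\label{eq:limit}
u^{-1}\mu_{P(X)}(\{\pm x>rN(u)\})\longrightarrow c_\pm(\theta)\,r^{-1/\gamma},
\end{equation}
and $c_+(\theta)+c_-(\theta)>0$ by \eqref{eq:N}.

Given $r_k\to\infty$, choose $u_k\to0$ with $N(u_k)\sim r_k$. Along any subsequence on which $\theta(u_k)$ converges, \eqref{eq:limit} gives $d_{P(X)}(\lambda r_k)/d_{P(X)}(r_k)\to\lambda^{-1/\gamma}$. This proves (ii).

Under the assumptions of (iii), each $N_{w,j}$ is asymptotic to a constant times a power of $u$. Then $\theta(u)$ converges and $N(u)\sim cu^{-\gamma}$, so (iii) also follows from \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
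Only letters of degree less than $\alpha_i/2$ occur. The $z_i$ therefore play no role, and proportionality is not needed. Passing to orthonormal letters does not change the largest degree $k_i$ that occurs in each color. The preceding proof thus applies to these letters, with $\sigma_e=1$ and $N\asymp\max_ib_i^{k_i}\asymp s_{P(X)}$.

Take a sequence along which $\theta(u)\to\theta$. For each unbounded $X_i$, the matrices $A_i(b_i(u)x)/N(u)$ converge locally uniformly to a matrix polynomial $A_i^\theta(x)$ with $A_i^\theta(0)=0$. Sums over $i$ below run over these colors.

The operator $y_{u,K}$ consists only of the terms \eqref{eq:onemark}. A product of $q$ such terms, with $L$ factors in total, has exactly $q$ rare factors. In Lemma~\ref{lem:moments}, the other factors must form $(L-q)/2$ pairs, by Lemma~\ref{lem:omega}. This leaves a single block, which contains all the rare factors.

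Between two consecutive rare factors stand a suffix of one word and a prefix of the next. The only noncrossing pairing of these that can respect colors is the nested one. By orthonormality, it contributes $1$ if the prefix is the adjoint of the suffix, and $0$ otherwise. Summing over words is therefore matrix multiplication, and
\[
\lim u^{-1}\tau(y_{u,K}^q)=\sum_i\int_{1/K<|x|\le K}\Tr\bigl(A_i^\theta(x)^q\bigr)\di\nu_i(x).
\]
This identifies $\Lambda_{\theta,K}$. Letting $K\to\infty$, we find that
\[
c_+(\theta)r^{-1/\gamma}=\sum_i\int\Tr\1_{(r,\infty)}(A_i^\theta(x))\di\nu_i(x).
\]
The right side is continuous in $r$. By the convergence to $\nu_i$, it is therefore also the limit of
\[
u^{-1}\sum_i\int\Tr\1_{(rN(u),\infty)}(A_i(t))\di\mu_i(t).
\]
Bounded variables would contribute nothing to this sum once $u$ is small. Compare with \eqref{eq:limit}, and pass to subsequences as at the end of the preceding proof.
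\end{proof}

\section{Polynomial functionals of free L\'evy processes}\label{sec:levy}

The increments $Z_i$ are free, and $Z_i$ has free L\'evy measure $t_i\nu$, where $t_i$ is the length of its interval.

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
The function $r\mapsto g(r^k)$ is doubling. By \eqref{eq:Kit}, $\tau(g(|Z_i|^k))$ is finite exactly when $\int_{|x|>1}g(|x|^k)\di\nu$ is. So (i) follows from Theorem~\ref{thm:integrability}(ii).

For (ii), note that \eqref{eq:Kit} gives $s_{Z_i}(Cu)\le Cb(u)$ and $b(Cu)\le Cs_{Z_i}(u)$ for small $u$. The same comparisons then hold between $\sigma_{Z_i}$ and $\sigma$. Put $h=b\sigma^{D-1}$.

Truncate each $Z_i$ at $s_{Z_i}(u)$, and split the truncation into its mean and its centered part. The mean has modulus at most $\sigma_{Z_i}(u)$. No monomial repeats a variable, so Theorem~\ref{thm:RX}(i) applies to every term of the expansion. This gives $s_{P(Z)}(Cu)\le Ch(u)$.

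For the reverse bound, use the single letter $x_i$ in each color. By \eqref{eq:independent},
\[
\sigma_{Z_i}(u)\le\sigma_{Z_i+c_0}(u)+|c_0|\le C\sigma_{Z_i+c_0}(u)
\]
for every real $c_0$. So \eqref{eq:hyp} holds at $v=u$, with $\beta_{x_i}=c\sigma_{Z_i}(u)$. Proposition~\ref{prop:key}, applied to a monomial of degree $D$, gives $h(Cu)\le Cs_{P(Z)}(u)$. The first equivalence in (ii) follows.

Now let $p<2$. We have $u^{(D-1)/2}b^D\le h\le u^{-1/2}\sigma^D$. With $a_j=2^{-j/2}b(2^{-j})$ for $j\ge0$, and any $\eps>0$,
\[
\sigma(2^{-k})^2\le2\sum_{j\le k}a_j^2\le C_\eps\max_{j\le k}4^{\eps(k-j)}a_j^2 .
\]
Choosing $\eps Dp<1-p/2$, we obtain
\[
\sum_k2^{-k(1-p/2)}\sigma(2^{-k})^{Dp}\le C\sum_j2^{-j(1-p/2)}a_j^{Dp}.
\]
Hence $\int_0^1h^p\di u$ is finite if and only if $\int_0^1u^{p(D-1)/2}b(u)^{Dp}\di u$ is. Fubini's theorem turns this into the stated condition.

For (iii), choose $R\ge1$ with $t_i\nu(\{|x|>R\})\le1$ for all $i$. Split the free L\'evy--Khintchine representation at $R$. This realizes the increments as $Z_i=V_i+S_i\xi_iS_i$, with all $3n$ variables free. Here $V_i$ has a compactly supported L\'evy measure and is therefore bounded \cite{BV92}, and $S_i$ is standard semicircular. The law of $\xi_i$ equals $t_i\nu$ on $\{|x|>R\}$ and has its remaining mass at zero. That $S_i\xi_iS_i$ has the required compound free Poisson law is shown in \cite[Lecture~12]{NS} for bounded $\xi_i$, and follows in general by truncation.

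The laws of the $\xi_i$ are regularly varying and proportional outside a compact set. For the polynomial $V_i+S_i\xi_iS_i$ we have $\gamma=1/\alpha$. One entry of $\theta(u)$ tends to one and all others tend to zero. So \eqref{eq:limit} holds as $u\to0$ without passing to a subsequence, and the law of $Z_i$ is regularly varying of index $\alpha$.

If $P$ is nonconstant, Theorem~\ref{thm:RV}(i) for the variables $Z_i$ gives $d_{P(Z)}(r)=r^{-1/\gamma(P)+o(1)}$. Theorem~\ref{thm:RV}(ii) for the variables $V_i,S_i,\xi_i$ shows that this function varies regularly.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BG} F.~Benaych-Georges, Taylor expansions of $R$-transforms, application to supports and moments, \emph{Indiana Univ. Math. J.} 55 (2006), 465--482.

\bibitem{BP} H.~Bercovici and V.~Pata, Stable laws and domains of attraction in free probability theory, \emph{Ann. of Math.} 149 (1999), 1023--1060.

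\bibitem{BV92} H.~Bercovici and D.~Voiculescu, L\'evy--Hin\v cin type theorems for multiplicative and additive free convolution, \emph{Pacific J. Math.} 153 (1992), 217--248.

\bibitem{BV93} H.~Bercovici and D.~Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} 42 (1993), 733--773.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CR} L.~Cadilhac and \'E.~Ricard, Sum of free variables in fully symmetric spaces, arXiv:1911.06180.

\bibitem{CCH} A.~Chakrabarty, S.~Chakraborty and R.~S. Hazra, Regular variation and free regular infinitely divisible laws, \emph{Statist. Probab. Lett.} 156 (2020), 108607.

\bibitem{CHS} B.~Collins, T.~Hasebe and N.~Sakuma, Free probability for purely discrete eigenvalues of random matrices, \emph{J. Math. Soc. Japan} 70 (2018), 1111--1150.

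\bibitem{dlPMS} V.~H. de la Pe\~na and S.~J. Montgomery-Smith, Decoupling inequalities for the tail probabilities of multivariate $U$-statistics, \emph{Ann. Probab.} 23 (1995), 806--816.

\bibitem{FK} T.~Fack and H.~Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{HM} R.~S. Hazra and K.~Maulik, Free subexponentiality, \emph{Ann. Probab.} 41 (2013), 961--988.

\bibitem{JSXZ} Y.~Jiao, F.~Sukochev, G.~Xie and D.~Zanin, $\Phi$-moment inequalities for independent and freely independent random variables, \emph{J. Funct. Anal.} 270 (2016), 4558--4596.

\bibitem{JPX} M.~Junge, J.~Parcet and Q.~Xu, Rosenthal type inequalities for free chaos, \emph{Ann. Probab.} 35 (2007), 1374--1437.

\bibitem{KVV} D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, \emph{Foundations of Free Noncommutative Function Theory}, American Mathematical Society, 2014.

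\bibitem{KV} Y.~Kifer and S.~R.~S. Varadhan, Tails of polynomials of random variables and stable limits for nonconventional sums, arXiv:1604.05284.

\bibitem{Kit} Y.~Kitagawa, Integrability of freely infinitely divisible distributions and L\'evy measures, arXiv:2608.12188.

\bibitem{KS} B.~Ko{\l}odziejek and K.~Szpojankowski, A phase transition for tails of the free multiplicative convolution powers, \emph{Adv. Math.} 403 (2022), 108398.

\bibitem{Lewis} D.~R. Lewis, Finite dimensional subspaces of $L_p$, \emph{Studia Math.} 63 (1978), 207--212.

\bibitem{Mar} R.~A. Maronna, Robust $M$-estimators of multivariate location and scatter, \emph{Ann. Statist.} 4 (1976), 51--67.

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{RX} \'E.~Ricard and Q.~Xu, Khintchine type inequalities for reduced free products and applications, \emph{J. Reine Angew. Math.} 599 (2006), 27--59.

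\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Shl} D.~Shlyakhtenko, Free probability of type-B and asymptotics of finite-rank perturbations of random matrices, \emph{Indiana Univ. Math. J.} 67 (2018), 971--991.

\bibitem{SZ} F.~Sukochev and D.~Zanin, Johnson--Schechtman inequalities in the free probability theory, \emph{J. Funct. Anal.} 263 (2012), 2921--2948.

\end{thebibliography}
\end{document}
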